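\documentclass[11pt,notoc]{article}
\usepackage{jheppub}
\usepackage[english]{babel}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\notoc
\makeatletter
\def\@fpheader{\ }
\makeatother

\title{Operator mixing modulo the equations of motion determines the full mixing matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Scaling dimensions at Wilson-Fisher fixed points can be computed by renormalizing all composite operators, or only their classes modulo the equations of motion (EOM). Rychkov has argued that the second way gives the same CFT data with less work. We prove, to all orders in minimal subtraction and for any quartic scalar interaction, that it also gives everything it appears to discard. The spectrum of the full mixing matrix is that of the CFT times generalized free fields of dimension $d-\Delta_\phi$. Every entry of the full matrix can be read off from the mixing modulo EOM in a theory with a few extra scalars. Finally, the two notions of a scaling operator are inequivalent: where the chiral and antichiral $O(m)\times O(n)$ fixed points merge, no eigenvector of the full matrix represents the marginal CFT operator.}

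\begin{document}
\maketitle
\newpage

Take $N$ massless scalars in $d=4-\epsilon$ dimensions with the general quartic potential, and set
\beq
V=\tfrac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l\,,\qquad E_i=-\partial^2\phi_i+\partial V/\partial\phi_i\,.
\eeq
An EOM operator is a sum of terms each containing a factor of $E_i$ or of one of its derivatives. Its correlators are contact terms. The \emph{level} $L$ of a monomial is its number of fields plus its number of derivatives. In minimal subtraction (MS), mixing preserves the level, and there are two matrices one may compute:
\begin{enumerate}
\item (Full way) The matrix $D$ of classical plus anomalous dimensions, acting on all local operators. Kousvos and Stergiou (K\&S) \cite{KS} define scaling operators as its eigenvectors at a fixed point.
\item (Economical way) The matrix $\bar D$ induced by $D$ on operators modulo EOM operators. At a fixed point it gives the CFT spectrum. This is the point of view of \cite{RT}.
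\end{enumerate}
The names are from Rychkov's comment \cite{R}, which argues that the two ways give the same CFT dimensions and differ only in terminology.

It is classical that EOM operators mix only among themselves, so that $D$ is block triangular with $\bar D$ as a diagonal block. The same Schwinger-Dyson argument assigns dimension $d-\Delta_\phi+\Delta_\cO$ to $E$ times a scaling operator $\cO$ \cite{Brown,Collins,Vasilev}; see \cite{KS,OO} for examples and \cite{Wegner} for redundant operators in the Wilsonian RG. The five-loop renormalization of the general scalar theory \cite{HKR} exploits the triangular form and reports only the physical block. Here we show that the remaining blocks never need a computation of their own.

Call a monomial \emph{reduced} if no field in it carries a Laplacian. Write $D\phi_i=\Delta_{ij}\phi_j$, and let $\Delta_i$ be the eigenvalues of this matrix. Our results, valid to all orders in perturbation theory, are:
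\begin{enumerate}
\item (Spectrum) At a fixed point let $Z_{\rm full}(t,g)=\sum t^{\Delta}\,{\rm ch}_R(g)$, where the sum runs over the eigenvalues $\Delta$ of $D$ with algebraic multiplicity, and ${\rm ch}_R$ is the character of the corresponding $O(d)$ representation. Define $Z_{\rm CFT}$ in the same way from $\bar D$. Then
\beq
Z_{\rm full}(t,g)=Z_{\rm CFT}(t,g)\,\exp\sum_{j=1}^\infty\sum_{i=1}^N\frac{t^{\,j(d-\Delta_i)}}{j\,\det(1-t^jg^j)}\,.
\label{eq:Z}
\eeq
The last factor counts the operators of $N$ generalized free fields of dimensions $d-\Delta_i$.

\item (Matrix elements) Add scalars $\chi_{ia}$, with $a=1,\dots,M$, and take the quartic potential
\beq
V'=V(\phi)-\kappa\,\phi_iW_i\,,\qquad W_i=\tfrac1{3!}\sum_{a=1}^M\chi_{ia}^3\,.
\label{eq:V'}
\eeq
For any $\lambda$, the economical matrix $\bar D'$ of this theory determines every entry of $D$ at levels $L\le 3M+2$. Explicitly, let $P$ be a reduced monomial in $\phi$, and write
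\beq
DP=\sum_{k\ge0}F_k(E,\phi)\,,
\label{eq:Fk}
\eeq
with $F_k$ reduced in $\phi$ and of degree $k$ in $E$ and its derivatives. Expand $\bar D'P$ in reduced monomials. Then
\beq
\bar D'P\,\big|_{\text{order $\kappa^k$, degree $3k$ in $\chi$}}=\kappa^kF_k(W,\phi)\big|_{\partial^2\chi=0}\,,
\label{eq:read}
\eeq
and this determines $F_k$ uniquely. The rest of $D$ follows from the Leibniz rule \eqref{eq:Leib} below.

\item (Eigenvectors) For every $m\ge2$, at the merger $n=n_+(m,\epsilon)$ of the chiral and antichiral fixed points of the $O(m)\times O(n)$ model, the CFT has a scaling operator of dimension $d$ which cannot be made an eigenvector of $D$ by adding any EOM operator.
\end{enumerate}
Result 1 completes the classical rule to an exact count. That rule misses $E^2$ if $\cO$ runs over CFT operators, and counts $E\,\partial_\mu E$ twice if $\cO$ runs over all operators. We are not aware of earlier versions of result 2. The closest precursor of result 3 is mentioned in its proof.

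The simplest example of result 2 is the operator $\phi^3$ disputed in \cite{KS,R}. Take $N=M=1$, put $\lambda$ at its fixed point, and write $\Delta_\phi=d/2-1+\gamma$. Keeping only the terms selected in \eqref{eq:read}, we have $\bar D'\phi^3=x\,\phi^3+y\,\kappa W$. To this accuracy $\chi$ is free and the vertex $\kappa\phi W$ is not renormalized, so $\kappa W$ has dimension $d-\Delta_\phi$. The identification $\partial^2\phi=\lambda\phi^3/6-\kappa W$ says that its right-hand side has dimension $\Delta_\phi+2$. This fixes $x$ and $y$, and replacing $\kappa W$ by $E$ gives
\beq
D\phi^3=(\Delta_\phi+2)\,\phi^3-\frac{12\gamma}{\lambda}\,E\,.
\label{eq:phi3}
\eeq
This is equivalent to the mixing in \cite[eq.~(2.6)]{KS}. We have obtained the contact term while working modulo EOM throughout.

For an example of result 1, take the $\mathbb Z_2$-even scalars of level 8 at $N=1$. Here $D$ is $16\times16$ and $\bar D$ is $6\times6$. By \eqref{eq:Z}, the ten extra eigenvalues are exactly
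\beq
d+4\ \ (\text{six times}),\quad d-\Delta_\phi+\Delta_{\phi^5},\quad 2(d-\Delta_\phi)+\Delta_{\phi^2},\quad 2(d-\Delta_\phi)+2\ \ (\text{twice}).
\eeq

\medskip
We now fix conventions for the proofs. Operators may have free vector indices, and total derivatives are kept. The dimension $d$ is generic, so evanescent operators \cite{HRvR} are kept too. In other words, an operator is specified by its momentum space vertices. These are polynomials in the scalar products of momenta and polarization vectors, regarded as independent variables.

We write the MS action as $S=\hbar^{-1}\int\big(\frac12(\partial\phi)^2+V+\text{poles}\big)$ with $\hbar=16\pi^2\mu^\epsilon$. Renormalized operators $[\cO]=\cO+\text{poles}$ are expressed through the same field $\phi$, and $[\,\cdot\,]$ is extended linearly to coefficients depending on $\lambda$ and $\epsilon$. We take from standard renormalization theory \cite{Collins,JO} the RG equations
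\beq
\Lambda S=0,\qquad \Lambda[\cO]=-[(D-L)\cO],\qquad
\Lambda=\mu\partial_\mu+\beta\cdot\partial_\lambda-\int\hat\gamma_{ij}\phi_j\frac{\delta}{\delta\phi_i}\,,
\label{eq:RG}
\eeq
with finite $\beta=-\epsilon\lambda+\dots$ and $\hat\gamma=\gamma-\epsilon/2$. The second equation defines $D$, and gives $\Delta_{ij}=\delta_{ij}+\hat\gamma_{ij}$. On $\lambda$-dependent coefficients $D$ acts by $-\beta\cdot\partial_\lambda$, which vanishes at a fixed point. On a monomial, $D-L$ is the action of $\hat\gamma$ on each field plus a sum over 1PI graphs with one insertion of the monomial. Each graph, here and in $\gamma$, contributes its product of couplings times a flavor-independent factor. We do not need $\gamma$ to be symmetric.

Two facts will be used repeatedly.
\begin{enumerate}
\item[A.] (Basis) \emph{The monomials $Q\cdot P$, where $Q$ is a product of $k\ge0$ arbitrary derivatives of $E$, $P$ is reduced, and indices may be contracted between $Q$ and $P$, form a basis of local operators. Those with $k\ge1$ form a basis of EOM operators.}

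Replacing each $E$ by $\partial^2\phi$ gives a bijection from these monomials to ordinary ones. The terms $\partial V/\partial\phi$ in $E$ only add monomials of the same level with more fields. So the change of basis is triangular, with $\pm1$ on the diagonal. Multiplying a basis element by a derivative of $E$ gives a basis element with $k\ge1$, which proves the second claim. In particular, the expansion \eqref{eq:Fk} exists and is unique, and $F_0=\bar DP$.

\item[B.] (Leibniz rule) \emph{For any operator $\cO$, any multi-index $\alpha$, and any contraction of indices between the two factors,}
\beq
D(\partial^\alpha E_i\cdot\cO)=\big((d+|\alpha|)\delta_{ij}-\Delta_{ji}\big)\,\partial^\alpha E_j\cdot\cO+\partial^\alpha E_i\cdot D\cO\,.
\label{eq:Leib}
\eeq

This is the classical argument \cite{Brown,Collins}, which we repeat because we need it when $\cO$ itself contains $E$. Let $\cE_i=\hbar\,\delta S/\delta\phi_i=E_i+\text{poles}$. Since $\delta(0)$ and its derivatives vanish in dimensional regularization, the Schwinger-Dyson equation reads
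\beq
\Big\langle(\partial^\alpha\cE_i\cdot[\cO])(x)\prod_a\phi_{j_a}(x_a)\Big\rangle
=\hbar\sum_a\delta_{ij_a}\,\partial^\alpha\delta(x-x_a)\cdot\Big\langle[\cO](x)\prod_{b\ne a}\phi_{j_b}(x_b)\Big\rangle .
\eeq
Hence $\partial^\alpha\cE_i\cdot[\cO]$ is finite. For a monomial $\cO$ it equals $\partial^\alpha E_i\cdot\cO$ plus pure poles, since contraction with derivatives produces no factor of $d$. Its difference from $[\partial^\alpha E_i\cdot\cO]$ is therefore a finite operator with pure pole coefficients. Such an operator vanishes, because at its lowest order in $\lambda$ its correlators are just its tree-level vertices. Thus
\beq
[\partial^\alpha E_i\cdot\cO]=\partial^\alpha\cE_i\cdot[\cO]\,.
\label{eq:prod}
\eeq
Varying $\Lambda S=0$ with respect to $\phi_i$ gives $\Lambda\cE_i=(\epsilon\,\delta_{ij}+\hat\gamma_{ji})\cE_j$. Applying the derivation $\Lambda$ to \eqref{eq:prod}, and adding the level $3+|\alpha|$ of $\partial^\alpha E_i$, we get \eqref{eq:Leib}.
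\end{enumerate}

\medskip
\noindent\emph{Proof of result 1.} Let $D_E$ be the derivation on products of derivatives of $E$ defined by the first term of \eqref{eq:Leib}. By A these products obey no relations. So they form the operator space of $N$ generalized free fields, with dilatation operator $D_E$ and with character equal to the exponential in \eqref{eq:Z}. Iterating B gives
\beq
D(Q\cdot P)=(D_EQ)\cdot P+Q\cdot DP\,.
\label{eq:QP}
\eeq

To count $O(d)$ representations we keep traceless parts, i.e.~we drop terms with an explicit $\delta_{\mu\nu}$ on two free indices. Label each basis element $Q\cdot P$ by the number $k$ of factors of $E$ and the number $r$ of index pairs contracted between $Q$ and $P$. The terms of $DP$ are of three kinds. Those containing $E$ increase $k$. Those without $E$ but with an explicit $\delta_{\mu\nu}$ either decrease $r$ or are dropped. The remaining ones preserve $k$ and $r$, and give the action of $\bar D$ on the traceless part of $P$.

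If we order the basis by increasing $k$ and then by decreasing $r$, the matrix \eqref{eq:QP} is therefore block triangular. Its diagonal blocks are $D_E\otimes1+1\otimes\bar D$. They act on a traceless $Q$ times a traceless $P$, with the free indices shared between them in all ways, and with $r$ further pairs contracted, up to simultaneous permutation of the pairs. Summed over $r$, this is precisely the Newell-Littlewood decomposition of a tensor product of $O(d)$ representations for generic $d$ \cite{Koike}. All steps commute with permutations of the free indices, so they hold for each Young diagram separately. The eigenvalues of $D_E\otimes1+1\otimes\bar D$ are sums of eigenvalues of the two factors, whether or not these are diagonalizable. This proves \eqref{eq:Z} level by level. \hfill$\square$

\medskip
\noindent\emph{Proof of result 2.} The idea is that $\kappa W$ acts as a classical source for $\phi$, and can carry any momentum even when $\chi$ is on shell. Give $\kappa$ weight $3$, give $\chi$ weight $-1$, and give $\phi$ and $\lambda$ weight $0$. The terms selected in \eqref{eq:read} are those of weight zero.

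First consider $D'P$, before using the EOM. Take a graph with $b$ vertices $\kappa$, with $e$ external $\chi$ legs and with $I$ internal $\chi$ lines. As $P$ contains no $\chi$, we have $3b=e+2I$, so the graph has weight $2I\ge0$. If $I=0$, every $\kappa$ vertex has three external legs and hangs on a single $\phi$ line, which is impossible in a 1PI graph. It is also impossible in a graph for $\gamma$, which has only two external legs. Hence
\beq
D'P=DP+\text{terms of positive weight}.
\eeq

Next we pass to reduced monomials, using the EOM of the extended theory:
\beq
E_i=\kappa W_i\,,\qquad \partial^2\chi_{ia}=-\tfrac12\kappa\,\phi_i\chi_{ia}^2\quad(\text{no sum}).
\eeq
Each use of the first relation preserves the weight, and each use of the second raises it by two. By A the reduction terminates and its outcome is unique. So the weight zero part of $\bar D'P$ is obtained from \eqref{eq:Fk} by substituting $\kappa W$ for $E$ and deleting terms in which some $\chi$ carries a Laplacian. This is \eqref{eq:read}.

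It remains to recover $F_k$. Since $E$ has level 3, only $k\le M$ occurs. Treat $E$ as an independent field, and let $f$ be a vertex of $F_k$ with legs $E_{i_1},\dots,E_{i_k}$ of momenta $q_1,\dots,q_k$ and any number of $\phi$ legs. Take the vertex of $F_k(W,\phi)$ with the same $\phi$ legs and, for each $a=1,\dots,k$, three legs $\chi_{i_aa}$ of momenta $\ell_a,\ell'_a,\ell''_a$. Each $W$ absorbs three legs of the same flavor, so this vertex is $f$ evaluated at
\beq
q_a=\ell_a+\ell'_a+\ell''_a\,.
\eeq
Deleting $\partial^2\chi$ sets the squares of $\ell_a,\ell'_a,\ell''_a$ to zero and leaves all other scalar products independent. Now set $\ell''_a=0$, and set to zero every scalar product of $\ell'_a$ except $\ell_a\cdot\ell'_a$. Then $q_a^2=2\ell_a\cdot\ell'_a$, while in all other scalar products $q_a$ is replaced by $\ell_a$. We are left with the polynomial $f$ with its variables renamed. (This is the familiar device of splitting an off-shell momentum into two null ones.) Thus \eqref{eq:read} determines $DP$. The matrix $\Delta_{ij}$ is the case $P=\phi_i$, so \eqref{eq:QP} now gives $D$ on the whole basis A. \hfill$\square$

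\medskip
Before the last proof, note that an eigenvector of $\bar D$ with eigenvalue $\Delta$ lifts uniquely to an eigenvector of $D$ whenever $D-\Delta$ is invertible on EOM operators. This is the case in \eqref{eq:phi3}, where the lift is $6\,\partial^2\phi/\lambda$. Result 1 lists all values of $\Delta$ at which the lift can fail. We now show that it does fail at one of them.

\medskip
\noindent\emph{Proof of result 3.} The $O(m)\times O(n)$ model has $m$ fields $\phi_\alpha$ with $n$ components each, and
\beq
V=\frac{u}{48}\Big(\sum_\alpha\phi_\alpha^2\Big)^2+\frac{v}{48}\sum_{\alpha,\beta}\big((\phi_\alpha\cdot\phi_\beta)^2-\phi_\alpha^2\phi_\beta^2\big)\,.
\eeq
By symmetry $\gamma_{ij}=\gamma\,\delta_{ij}$. There are four singlet scalars at level 4: the two quartics, $\partial^2\phi^2$, and $\phi\cdot E$. Their mixing is polynomial in $n$ at each order, which as usual defines it for real $n$. By B we have $D(\phi\cdot E)=d\,\phi\cdot E$.

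For a direction $\xi$ in coupling space let $\cO_\xi=\partial_\xi V$. Differentiating a counterterm marks one of its vertices, so $\hbar\,\partial_\xi S=\int[\cO_\xi]$. Applying $\partial_\xi$ to $\Lambda S=0$ and using \eqref{eq:prod}, we find
\beq
D\cO_\xi=d\,\cO_\xi+\cO_{\partial_\xi\beta}-(\partial_\xi\gamma)\,\phi\cdot E+\rho\,\partial^2\phi^2\,,
\label{eq:Oxi}
\eeq
with some $\rho=O(\lambda)$. For one coupling, and modulo total derivatives, this mixing is equivalent to \cite[eq.~(2.26)]{OO}. Our task is to find a fixed point with $\partial_\xi\beta=0$ to all orders but $\partial_\xi\gamma\ne0$.

Write $\beta=-\epsilon\lambda+\beta_1+\beta_2+O(\lambda^4)$ and $K=(m-1)(n-1)$. From \cite[eqs.~(3.8)--(3.11)]{PRV},
\beq
\begin{aligned}
\beta_1^u&=\tfrac{mn+8}{6}u^2-\tfrac K3v\big(u-\tfrac v2\big),\qquad
\beta_1^v=2uv+\tfrac{m+n-8}{6}v^2,\\
\beta_2^u&=-\tfrac{3mn+14}{12}u^3+Kv\big(\tfrac{11}{18}u^2-\tfrac{13}{24}uv+\tfrac5{36}v^2\big),\\
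\beta_2^v&=-\tfrac{5mn+82}{36}u^2v+\tfrac{5mn-11(m+n)+53}{18}uv^2-\tfrac{13mn-35(m+n)+99}{72}v^3,\\
12\gamma&=\tfrac{mn+2}{12}u^2+Kv\big(\tfrac v8-\tfrac u6\big)+O(\lambda^3),\\
\Delta_{\phi^2}&=d-2+\tfrac{mn+2}{6}u-\tfrac K6v+O(\lambda^2).
\end{aligned}
\label{eq:PRV}
\eeq
The merger was located in \cite{PRV}; let us check that it exists to all orders. Put $(u,v)=\epsilon(\hat u,\hat v)$. The function $\beta^v$ is divisible by $v$, because $v=0$ has $O(mn)$ symmetry. The equation $\beta^v/v=0$ has a unique power series solution $\hat u=\frac12-\frac{m+n-8}{12}\hat v+O(\epsilon)$. Substituting it in $\beta^u/\epsilon^2$ gives a series $H(\hat v,n,\epsilon)$. At $\epsilon=0$ this is quadratic in $\hat v$, with discriminant $\big((m+n-8)^2-12K\big)/144$. The discriminant has a simple zero at $n_0=5m+2+2\sqrt{6(m-1)(m+2)}$. There it is convenient to use
\beq
w=\tfrac16(m+n_0-2)>2,\qquad h=(w-1)(w+2),
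\eeq
in terms of which $K=3(w-1)^2$ and $mn_0=3w^2+4$. The leading coefficient of the quadratic is $h^2/8\neq0$. So the system $H=\partial_{\hat v}H=0$ has nonzero Jacobian in $(\hat v,n)$, and has a power series solution with $n=n_+(m,\epsilon)=n_0+O(\epsilon)$. At this fixed point the tangent $\xi$ to the curve $\beta^v=0$ satisfies $\partial_\xi\beta=0$ exactly. To leading order
\beq
u=\frac{\epsilon}{w+2}\,,\qquad v=\frac{w\,\epsilon}{h}\,,\qquad \xi=(w-1,\,-2)\,,\qquad \Delta_{\phi^2}+2=d+\frac\epsilon2\,.
\label{eq:fp}
\eeq

Now we compute $c=\partial_\xi\gamma$. Define $(X,Y)=X_{ijkl}Y_{ijkl}/N$, with $N=mn$. In the general quartic theory, $\beta_1$ and $\beta_2$ are gradients in this flat metric \cite{WZ}, and the three-loop field anomalous dimension \cite[eq.~(3.6)]{OS} gives
\beq
\gamma=\tfrac1{12}(\lambda,\lambda)-\tfrac1{48}(\lambda,\beta_1)+O(\lambda^4)\,.
\label{eq:gam}
\eeq
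Since $\beta_j$ is a gradient and is homogeneous of degree $j+1$, we have $(\lambda,\partial_\xi\beta_j)=(j+1)(\xi,\beta_j)$. The equations $(\xi,\beta)=0$ and $(\lambda,\partial_\xi\beta)=0$ become
\beq
\begin{aligned}
-\epsilon(\xi,\lambda)+(\xi,\beta_1)+(\xi,\beta_2)&=O(\epsilon^4),\\
-\epsilon(\xi,\lambda)+2(\xi,\beta_1)+3(\xi,\beta_2)&=O(\epsilon^4).
\end{aligned}
\eeq
It follows that $(\xi,\beta_1)=O(\epsilon^3)$ and $\epsilon(\xi,\lambda)=-(\xi,\beta_2)+O(\epsilon^4)$. Therefore
\beq
c=\tfrac16(\xi,\lambda)-\tfrac1{16}(\xi,\beta_1)+O(\epsilon^3)=-\frac{(\xi,\beta_2)}{6\epsilon}+O(\epsilon^3)\,.
\eeq
Thus $c$ vanishes at its naive order $\epsilon$, and its next term needs only the leading values \eqref{eq:fp}. Comparing \eqref{eq:gam} with \eqref{eq:PRV} identifies the metric, and gives $(\xi,X)=\frac h4\big(wX^u-(w-1)X^v\big)$ at leading order. Substituting \eqref{eq:fp} in \eqref{eq:PRV},
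\beq
\begin{aligned}
w\,\beta_2^u&=\frac{wu^3}{24}\Big(-13w^2-44w-52+\frac{10w^3}{w-1}\Big),\\
(w-1)\beta_2^v&=\frac{wu^3}{24}\Big(10w^2-68w-68-\frac{w^2(13w^2-70w+27)}{(w-1)^2}\Big).
\end{aligned}
\eeq
Their difference is $-w(5w^2+4w-4)\,\epsilon^3/(12h^2)$.\footnote{As a check, the same difference fixes the shift of the merger, $n_+-n_0=-3(5w^2+4w-4)\epsilon/(n_0-5m-2)+O(\epsilon^2)$. This agrees with \cite[eq.~(3.17)]{PRV}.} Hence
\beq
c=\frac{w\,(5w^2+4w-4)}{288\,(w-1)(w+2)}\,\epsilon^2+O(\epsilon^3)\,,
\label{eq:c}
\eeq
which is nonzero since $w>2$.

By \eqref{eq:fp}, the eigenvalue of $\partial^2\phi^2$ differs from $d$ at order $\epsilon$. We can therefore remove the last term of \eqref{eq:Oxi} by passing to $\cO=\cO_\xi+\sigma\,\partial^2\phi^2$, with $\sigma$ finite as $\epsilon\to0$. We arrive at an exact Jordan block:
\beq
D\cO=d\,\cO-c\,\phi\cdot E\,,\qquad D(\phi\cdot E)=d\,\phi\cdot E\,.
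\label{eq:Jordan}
\eeq
Modulo EOM, $\cO$ is a scaling operator of dimension $d$. It is nontrivial in the CFT: as $\epsilon\to0$ its two-point function at separated points tends to a positive combination of $(\xi,\xi)=h^2/4$ and $\sigma^2$. The only EOM operator with its level and quantum numbers is $\phi\cdot E$, and $(D-d)(\cO+z\,\phi\cdot E)=-c\,\phi\cdot E\ne0$ for every $z$. \hfill$\square$

\medskip
Two of these results have relatives elsewhere. The Jordan block \eqref{eq:Jordan} means that correlators of $\cO$ contain $\log\mu$ times a contact term, a semilocal anomaly of the kind studied in \cite{BMS}. The right-hand side of \eqref{eq:Z} is the spectrum proposed in \cite{BRRZ} for the long-range Ising model at its crossover to short range. Here it arises within the local theory, with $E$ in the role of the extra generalized free field.

Our statements concern scalar theories in formal perturbation theory. We have not treated fermions or gauge fields. Result 2 takes as input the mixing into total derivatives as well as primaries, and result 3 uses the customary continuation to real $n$.

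In conclusion, the case made in \cite{R} for the economical way can be strengthened in two respects. It loses no information: applied to one fixed point it gives all eigenvalues of the full matrix, and applied to the general quartic theory it gives all entries. And although the two ways always agree on CFT dimensions, the difference between them goes beyond terminology. Requiring scaling operators to be eigenvectors of the full matrix would exclude the marginal operator at the merger of two well-studied fixed points.

\end{document}
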